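\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{claim}{Claim}

\newcommand{\tc}{\mathit{TC}}
\newcommand{\uc}{\mathit{UC}}
\newcommand{\ba}{\mathit{BA}}
\newcommand{\mov}{\mathsf{MoV}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Db}{\overline{D}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\outdeg}{outdeg}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\mincut}{min-cut}

\title{Margin of Victory in Random Tournaments:\\ Exact Formulas and Sharp Thresholds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{margin of victory (MoV)} of a tournament winner is the smallest number of pairwise comparisons whose reversal makes it a non-winner. Brill, Schmidt-Kraepelin, and Suksompong showed that in a uniformly random tournament, the MoV for the top cycle and for $k$-kings with $k\ge4$ is likely to follow a simple formula in the degrees. We extend the formula to $k=3$ and determine, for every $k\ge3$, how much randomness it requires. When edges are oriented independently with arbitrary probabilities in $[p,1-p]$, the sharp thresholds for $k=3,4,5$ are $\sqrt{(\log n)/n}$, $((\log 2)/n)^{2/3}$, and $(\log n)/(2n)$. For $k\ge6$ and the top cycle, the exact condition is $np\to\infty$. We also find the MoV for the Banks set. It is likely to equal the MoV for the uncovered set for every constant $p>1-1/\sqrt2$, and this constant cannot be lowered.
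\end{abstract}

\section{Introduction}

When alternatives are compared in pairs, as in a sports league or a majority vote, the outcome is a tournament. A \emph{tournament solution} extracts a set of winners from it. In large random tournaments this set is often uninformative, since the top cycle, the uncovered set, and the Banks set all tend to contain every alternative \citep{Fey08}.

The \emph{margin of victory (MoV)} of \citet{BSS20} tells winners apart by counting the edge reversals needed to unseat them. It is NP-hard to compute for the Banks set and for $k$-kings with constant $k\ge4$. Nevertheless, \citet{BSS21} proved that if $S$ is the top cycle or the set of $k$-kings with $k\ge4$, and $T$ is uniformly random, then with high probability every alternative $x$ satisfies
\begin{equation}\label{eq:formula}
\mov_S(x,T)=\min\Big(\outdeg(x),\ \min_{y\ne x}\indeg(y)\Big).
\end{equation}

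This result raises three questions. Is the restriction $k\ge4$ needed? Does the formula survive when the alternatives differ in strength, so that upsets are rare? What takes its place for the Banks set? We answer them in the model where every comparison goes each way with probability at least $p$. Section~\ref{sec:kings} locates the threshold for \eqref{eq:formula} for every $k\ge3$. Section~\ref{sec:banks} gives an exact formula for the Banks set, again with its threshold. Table~\ref{tab} lists the outcomes. The results for $3$-kings and the Banks set are new even for uniformly random tournaments.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\toprule
Solution & Value of the MoV & \citet{BSS21} & Threshold for $p$\\
\midrule
Banks set & equal to $\mov_{\uc}$ & --- & $1-1/\sqrt2$\\
$3$-kings & formula \eqref{eq:formula} & --- & $\sqrt{(\log n)/n}$\\
$4$-kings & formula \eqref{eq:formula} & $p=1/2$ & $((\log2)/n)^{2/3}$\\
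$5$-kings & formula \eqref{eq:formula} & $p=1/2$ & $(\log n)/(2n)$\\
$k$-kings ($k\ge6$), top cycle & formula \eqref{eq:formula} & $p=1/2$ & $\omega(1/n)$\\
\bottomrule
\end{tabular}
\caption{Formulas that hold with high probability when all edge probabilities lie in $[p,1-p]$. The first four thresholds are sharp, including the constant factor.}
\label{tab}
\end{table}

\subsection{Related Work}

The closest result is the theorem of \citet{BSS21} quoted above; see also their journal article \citep{BSS22}. We know of no later strengthening. For $k$-kings we keep their starting point, which is to examine the neighbors that two alternatives retain after a length-bounded cut between them is removed.

Our random model is due to \citet{KSV17}. Earlier work on it asks when all alternatives are winners, which concerns only the sign of the MoV. \citet{SS20} showed that $p=\omega(1/n)$ is the right condition for the top cycle. For the uncovered set, they placed the threshold between $0.6\sqrt{(\log n)/n}$ and $\sqrt{2(\log n)/n}$; our proof for $3$-kings shows in passing that it is $\sqrt{(\log n)/n}$. \citet{MS22} found the threshold $\Theta((\log n)/n)$ for $k\in\{3,4\}$ and the condition $p=\omega(1/n)$ for $k\ge6$, and bounded the threshold for $k=5$ by $O((\log\log n)/n)$. Hence, for $k\in\{3,4,5\}$, formula \eqref{eq:formula} needs much more randomness than positivity does, whereas for $k\ge6$ it needs no more.

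In graph theory, \citet{BT85} showed that the connectivity of a random graph typically equals its minimum degree. \citet{KKS16} proved that reorienting $\omega(n)$ random edges of any tournament yields any constant number of edge-disjoint Hamilton cycles. Like them and \citet{MS22}, we exploit the fact that a tournament has few alternatives of small degree. Other borrowed ideas are credited where they are used.

\section{Preliminaries}

Let $T$ be a tournament on a set $V$ of $n$ \emph{alternatives}. If the edge between $x$ and $y$ points to $y$, then $x$ \emph{dominates} $y$. We write $D(x)$ for the set of alternatives dominated by $x$ and $\Db(x)$ for the set of those dominating $x$. Their sizes are $\outdeg(x)$ and $\indeg(x)$. For $X\subseteq V$, let $N^+[X]=X\cup\bigcup_{x\in X}D(x)$ and $N^-[X]=X\cup\bigcup_{x\in X}\Db(x)$. Paths are directed, and a \emph{$2$-path} is a path with two edges. Logarithms are natural unless a base is shown.

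\subsection{Tournament Solutions and Margin of Victory}

An alternative is a \emph{$k$-king} if it has a path of length at most $k$ to every other alternative. The $2$-kings form the \emph{uncovered set} $\uc(T)$, and the $(n-1)$-kings form the \emph{top cycle} $\tc(T)$. An alternative belongs to the \emph{Banks set} $\ba(T)$ if it is the top element of a transitive subtournament whose members have no common dominator. We always have $\ba(T)\subseteq\uc(T)$ \citep{Laslier97}.

Let $T^R$ be the result of reversing the edges in a set $R$. For a solution $S$ and $x\in S(T)$, the value $\mov_S(x,T)$ is the least $|R|$ with $x\notin S(T^R)$. For $x\notin S(T)$, it is minus the least $|R|$ with $x\in S(T^R)$. Let $\mincut_k(x,y)$ be the least number of edges whose deletion leaves no path of length at most $k$ from $x$ to $y$.

\begin{lemma}[{\citealp[Lemma~4]{BSS20}}]\label{lem:cut}
If $2\le k\le n-1$ and $x$ is a $k$-king, then $\mov_{k\text{-kings}}(x,T)=\min_{y\ne x}\mincut_k(x,y)$.
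\end{lemma}

\subsection{Random Tournaments}

For $0<p\le1/2$, call $T$ \emph{$p$-random} if its edges are oriented independently and $u$ dominates $v$ with some probability $p_{uv}=1-p_{vu}\in[p,1-p]$. Put $p_{vv}=0$. The case $p=1/2$ is the uniform model, and the Condorcet noise model is another special case. A $p$-random tournament is also $p'$-random for all $p'\le p$. An event holds \emph{with high probability (whp)} if its probability tends to $1$ as $n\to\infty$. We always take $n$ large.

For a sum $X$ of independent indicators with mean $\mu$, and $0\le\delta\le1$, we use the Chernoff bounds $\Pr[X\le(1-\delta)\mu]\le e^{-\delta^2\mu/2}$ and $\Pr[X\ge(1+\delta)\mu]\le e^{-\delta^2\mu/3}$. For constant $K\ge1$ and $\mu\to\infty$, we also use the form
\begin{equation}\label{eq:tail}
\Pr[X\le K]\le e^{-\mu}(e\mu/K)^K=e^{-(1-o(1))\mu}.
\end{equation}

Let $\mu^+(v)$ and $\mu^-(v)$ be the expected outdegree and indegree of $v$. Both are at least $d:=p(n-1)$.

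\begin{lemma}\label{lem:deg}
For $t\ge0$, at most $2t+1$ alternatives have $\mu^+(v)\le t$. For $\theta>0$,
\begin{equation}\label{eq:sum}
\sum_{v\in V}e^{-\theta\mu^+(v)}\le(1+2d+2/\theta)\,e^{-\theta d}.
\end{equation}
The same holds for $\mu^-$. If $d\to\infty$ and $\eps>0$ is fixed, then whp:
\begin{itemize}
\item[\textup{(G1)}] $\outdeg(v)=(1+o(1))\mu^+(v)$ and $\indeg(v)=(1+o(1))\mu^-(v)$, uniformly in $v$;
\item[\textup{(G2)}] for all disjoint $X,Y$ of size at least $\eps n$, more than $n$ edges lead from $X$ to $Y$.
\end{itemize}
\end{lemma}

\begin{proof}
Any $i$ alternatives have total outdegree at least $\binom i2$. So the $i$th smallest value of $\mu^+$ is at least $\max(d,(i-1)/2)$. This proves the first statement and bounds the sum in \eqref{eq:sum} by $e^{-\theta d}+\int_0^\infty e^{-\theta\max(d,z/2)}\,\mathrm{d}z$, which equals the right-hand side. The Chernoff bound and \eqref{eq:sum} with constant $\theta$ give (G1). Each of the at most $4^n$ pairs in (G2) has $\omega(n)$ such edges in expectation, and so fails with probability $e^{-\omega(n)}$.
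\end{proof}

To \emph{expose} an alternative is to condition on all edges incident to it. In union bounds, we ignore outcomes in which an exposed alternative violates (G1). Reversing all edges preserves $p$-randomness, so every statement about all $p$-random tournaments has a valid \emph{mirror image}.

\section{Results for $k$-Kings and the Top Cycle}\label{sec:kings}

Define
\[
p_3=\sqrt{\frac{\log n}{n}},\qquad p_4=\Big(\frac{\log 2}{n}\Big)^{2/3},\qquad p_5=\frac{\log n}{2n}.
\]

\begin{theorem}\label{thm:kings}
Fix $\delta\in(0,1)$, and let $S$ be the set of $k$-kings.
\begin{itemize}
\item[\textup{(a)}] Suppose that $k\in\{3,4,5\}$ and $p\ge(1+\delta)p_k$, or that $6\le k\le n-1$ and $np\to\infty$. If $T$ is $p$-random, then whp
\begin{equation}\label{eq:local}
\mincut_k(x,y)=\min(\outdeg(x),\indeg(y))\quad\text{for all }x\ne y,
\end{equation}
and \eqref{eq:formula} holds for all $x$.
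\item[\textup{(b)}] If $k\in\{3,4,5\}$ and $p\le(1-\delta)p_k$, there is a $p$-random tournament in which whp \eqref{eq:formula} fails for some $x$. If $k\ge6$ and $p=O(1/n)$, there is one in which this happens with probability bounded away from $0$.
\end{itemize}
\end{theorem}

The thresholds differ because the best cuts from a weak alternative $x$ to a strong alternative $y$ differ. For $k=3$, a single member of $D(x)$ may be too far from $y$. For $k=4$, the $2$-paths between $D(x)$ and $\Db(y)$ may fail to contain a large matching. For $k=5$, many members of $D(x)$ may dominate only weak alternatives. Appendix~\ref{app} turns these descriptions into a proof of (b).

The rest of this section proves (a). All degrees are positive by (G1), so \eqref{eq:local} makes every alternative a $k$-king, and Lemma~\ref{lem:cut} then gives \eqref{eq:formula}. It therefore suffices to prove \eqref{eq:local}. Deleting all edges out of $x$, or all edges into $y$, shows the inequality ``$\le$''. Since $\mincut_k$ is nondecreasing in $k$, we only need $k\in\{3,4,5,6\}$. For $k\le5$ we may assume $p=(1+\delta)p_k$.

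\subsection{Obstructions}

Let $\eta\in(0,0.1]$ be a constant, sufficiently small in terms of $\delta$, and let $\eps=\eta/1000$. Define
\[
H^+=\{v:\mu^+(v)\ge\eta n\},\qquad H^-=\{v:\mu^-(v)\ge\eta n\}.
\]
Then $H^+\cup H^-=V$, and each of the two sets misses at most $2\eta n+1$ alternatives. For $X\subseteq V$, put $\ell(X)=20\min(|X|,\lfloor\eps n\rfloor)$.

\begin{lemma}\label{lem:exp}
Fix $X,Z\subseteq V$ with $|Z|\ge\eta n/2$. Conditional on any edges other than those between $X$ and $Z\setminus X$,
\[
\Pr\big[\,|Z\cap N^-[X]|<\ell(X)\,\big]\le e^{-\eta d|X|/80}.
\]
The same holds for $N^+[X]$.
\end{lemma}

\begin{proof}
Let $\tau=p|X|$. The members of $Z$ lie in $N^-[X]$ independently, each with probability at least $1-e^{-\tau}$. If $\tau\ge4$, fewer than $|Z|/2$ do so with probability at most $2^{|Z|}e^{-\tau|Z|/2}\le e^{-\tau|Z|/4}$. If $\tau<4$, then $1-e^{-\tau}\ge\tau/5$, so fewer than $\tau|Z|/10$ do so with probability at most $e^{-\tau|Z|/40}$. As $d\to\infty$, both $|Z|/2$ and $\tau|Z|/10$ are at least $\ell(X)$.
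\end{proof}

We say that $h$ \emph{strongly reaches} a nonempty set $X$ if $h\in X$ or $|D(h)\cap N^-[X]|\ge\ell(X)$. An \emph{out-half} of $v$ is a subset of $D(v)$ of size at least $\outdeg(v)/2$. An \emph{in-half} is defined in the same way from $\Db(v)$.

\begin{definition}
An \emph{obstruction} consists of distinct $x,y\in V$, disjoint sets $A\subseteq D(x)\setminus\{y\}$ and $B\subseteq\Db(y)\setminus\{x\}$, and an edge set $Q$, with two properties. First,
\begin{equation}\label{eq:obs}
|Q|<\min(|A|,|B|),\qquad |\Db(y)\setminus B|+|Q|\le|A|,\qquad |D(x)\setminus A|+|Q|\le|B|.
\end{equation}
Second, the digraph $T^\circ$ obtained by deleting $x$, $y$, and $Q$ has no path of length at most $k-2$ from $A$ to $B$.
\end{definition}

\begin{lemma}
If \eqref{eq:local} fails, then there is an obstruction.
\end{lemma}

\begin{proof}
Suppose that $R$ meets all paths of length at most $k$ from $x$ to $y$, and $|R|<\min(\outdeg(x),\indeg(y))$. Let $A$ and $B$ be the out-neighborhood of $x$ and the in-neighborhood of $y$ after deleting $R$. Let $Q$ consist of the edges of $R$ incident to neither $x$ nor $y$. Only \eqref{eq:obs} needs checking. Let $\iota=1$ if $x$ dominates $y$, and $\iota=0$ otherwise. Then
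\[
|D(x)\setminus A|+|\Db(y)\setminus B|-\iota+|Q|\le|R|\le\outdeg(x)-1.
\]
Hence $|\Db(y)\setminus B|+|Q|\le|A|-1+\iota$. Since $|\Db(y)\setminus B|\ge\iota$, this also gives $|Q|<|A|$. The other inequalities are symmetric.
\end{proof}

By mirror symmetry, it suffices to rule out obstructions with $m:=|A|\le|B|$. We fix some notation for such an obstruction, assuming (G1) and (G2). By \eqref{eq:obs} and (G2),
\begin{equation}\label{eq:basic}
|Q|<m<\eps n,\qquad |\Db(y)\setminus B|\le m,\qquad M:=\max(\outdeg(x),\indeg(y))\le m+|B|\le2|B|.
\end{equation}
In particular, $B$ is an in-half of $y$. Once $x$ and $y$ are exposed and $m$ is given, there are at most $(eM/m)^{2m}$ choices for $(A,B)$.

Let $A_1$ be the set of members of $A$ with at most one outgoing edge in $Q$, so that $|A_1|>m/2$. Let $a\in A_1$ have the largest outdegree in $T$, and let $A'$ be its out-neighborhood in $T^\circ$. Then $|A'|\ge\outdeg(a)-2$. Since $\outdeg(a)\ge(|A_1|-1)/2$ and all degrees tend to infinity, $A'$ is an out-half of $a$ with $|A'|\ge m/5$.

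We will repeatedly use the following observation and its mirror image.
\begin{itemize}
\item[$(*)$] If $h$ and $X$ lie in $T^\circ$, $|X|\ge m/5$, and $h$ strongly reaches $X$, then $T^\circ$ has a path of length at most two from $h$ to $X$.
\end{itemize}
Indeed, suppose $h\notin X$. For each $z\in D(h)\cap N^-[X]$, take the edge $(h,z)$, followed by an edge into $X$ if $z\notin X$. This gives at least $4m>|Q|+2$ edge-disjoint paths. Each of $x$, $y$, and the edges of $Q$ destroys at most one of them.

\subsection{$3$-Kings}\label{sec:3}

\begin{proof}[Proof of Theorem~\ref{thm:kings}(a) for $k=3$]
Write $p=c\sqrt{(\log n)/n}$ with $c>1$. Then $pd=(c^2+o(1))\log n$, and both $d$ and $1/p$ are $n^{1/2+o(1)}$. Choose $\eta$ and $\gamma\in(0,1/4)$ with $(1-\eta)c^2>1+\gamma$, and let $K=\lceil3/\gamma\rceil$.

The number of $2$-paths from $u$ to $v$ is a sum of independent indicators with mean at least $p(\mu^+(u)+\mu^-(v))/2-1$. Put $\theta=(1-\eta)p/2$. By \eqref{eq:tail} and \eqref{eq:sum}, the probability that this number is at most $K$ for some $u\ne v$ is at most
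\[
\sum_{u,v}e^{-\theta\mu^+(u)}e^{-\theta\mu^-(v)}\le(1+2d+2/\theta)^2e^{-2\theta d}=n^{1-(1-\eta)c^2+o(1)}=o(1).
\]

For $k=3$, removing from $B$ the heads of the edges in $Q$ produces an obstruction with $Q=\emptyset$. We do this before reducing to the case $|A|\le|B|$. Now no edge leads from $A$ to $B$. Each member of $A$ dominates more than $K$ members of $\Db(y)$, so $m>K$ by \eqref{eq:basic}.

We finish with the standard count for Hall's condition \citep{ER64}. Expose $x$ and $y$. Since $|B|\ge\max(M-m,M/2)$, an obstruction with a given $m$ exists with probability at most $\beta^m$, where
\[
\beta=(eM/m)^2e^{-p\max(M-m,\,M/2)}.
\]
We have $M\ge(1-o(1))d$. If $m\ge\eta M$, then $\beta\le(e/\eta)^2e^{-pM/2}\le n^{-\gamma}$. Otherwise $\beta\le e^2M^2e^{-(1-\eta)pM}$. This expression decreases in $M$ for $M\ge d/2$, so $\beta\le n^{1-(1-\eta)c^2+o(1)}\le n^{-\gamma}$. The total probability is at most $n^2\sum_{m>K}n^{-\gamma m}=o(1)$.
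\end{proof}

\subsection{$4$-Kings}

The constant in $p_4$ comes from matchings in sparse random graphs. For $\lambda>0$, let $u$ be the smallest solution of $u=\lambda\exp(-\lambda e^{-u})$, let $v=\lambda e^{-u}$, and put
\[
g(\lambda)=u+v+uv-\lambda.
\]
The next lemma is the formula of \citet{KS81}. It applies to the bipartite model by Theorems~1 and~2 of \citet{BLS13}, because this model converges locally to the Poisson$(\lambda)$ Galton--Watson tree.

\begin{lemma}[Karp--Sipser formula]\label{lem:ks}
Place $(\lambda+o(1))s$ independent, uniformly random edges between two sets of size $s\to\infty$. The expected size of a maximum matching is $(1-g(\lambda)/\lambda+o(1))s$.
\end{lemma}

\begin{lemma}\label{lem:g}
We have $g(\lambda)\le(\log2)^2$ for all $\lambda>0$, with equality at $\lambda=2\log2$.
\end{lemma}

\begin{proof}
We have $\lambda=ve^u=ue^v$. Also $u\le v$, since $v$ solves the equation defining $u$. If $u=v$, then $g=u^2+2u-ue^u$. The derivative of this expression is $(1+u)(2-e^u)$, so its maximum is $(\log2)^2$, attained at $u=\log2$. If $u<v$, then $ue^{-u}=ve^{-v}$ forces $v>1$, and
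\[
g=u-v(e^u-1-u)\le1+2u-e^u\le2\log2-1<(\log2)^2.
\]
For $\lambda=2\log2$, the map $u\mapsto\lambda\exp(-\lambda e^{-u})$ has derivative at most $\lambda/e<1$. Its only fixed point is therefore $\log2$.
\end{proof}

Let $p=cn^{-2/3}$ for a constant $c>0$, and put $\rho=np^2$, so that $d\rho\to c^3$. Consider fixed disjoint sets $X,Y,Z$ with $|X|=|Y|=s$ and $|Z|=n-o(n)$. Independently mark each edge $(u,v)$ of $T$ that leads from $X$ to $Z$, or from $Z$ to $Y$, with probability $p/p_{uv}$. Each potential edge of these kinds is then present and marked with probability exactly $p$. Call $z\in Z$ a \emph{connector} if it has exactly one marked incoming edge and exactly one marked outgoing edge. Each connector joins a pair in $X\times Y$, and these pairs form the \emph{connector graph}.

\begin{lemma}\label{lem:conn}
If $\rho s\to\lambda\in(0,\infty)$, then with probability $1-o(n^{-2})$ a maximum matching of the connector graph has size $s-(g(\lambda)+o(1))/\rho$.
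\end{lemma}

\begin{proof}
Here $s=\Theta(n^{1/3})$. The number $N$ of connectors is binomial with mean $|Z|s^2p^2(1-p)^{2s-2}=(\lambda+o(1))s$. Given $N$, the pairs are independent and uniform, and changing one pair changes the matching number by at most one. By the Chernoff bound and the bounded differences inequality, $N$ and then the matching number are within $s^{2/3}$ of their expectations, except with probability $e^{-\Omega(s^{1/3})}$. Now apply Lemma~\ref{lem:ks}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kings}(a) for $k=4$]
We have $c^3>(\log2)^2$. Choose $\eta$ with $(1-3\eta)c^3>(\log2)^2$. By the Chernoff bound, whp every alternative dominates at least $(1-3\eta)d$ members of $H^+$. Moreover, whp every $h\in H^+$ strongly reaches every nonempty set. To see this, expose $h$ and use Lemma~\ref{lem:exp} with $Z=D(h)$; the total failure probability is at most $\sum_{j\ge1}n^{j+1}e^{-\eta dj/80}=o(1)$. Assume these two properties and their mirror images.

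In an obstruction, $(*)$ shows that $A$ avoids $H^+$ and $B$ avoids $H^-$. Thus
\[
A\subseteq X:=D(x)\setminus(H^+\cup\{y\}),\qquad B\subseteq Y:=\Db(y)\setminus(H^-\cup\{x\}),
\]
and $X,Y$ are disjoint. We have $|D(x)\setminus A|\ge|X\setminus A|+(1-3\eta)d$, and likewise for $y$. With $s=\min(|X|,|Y|)$, the inequalities \eqref{eq:obs} therefore give $m\ge d/2$ and
\begin{equation}\label{eq:cover}
|X\setminus A|+|Y\setminus B|+|Q|\le s-(1-3\eta)d.
\end{equation}
Expose $x$ and $y$, which determines $X$, $Y$, and $M$. We show that such an obstruction exists with probability $o(n^{-2})$. Let $K$ be a large constant.

\emph{Case 1: $\rho M\le K$.} As $d/2\le s\le M$, the value $\rho s$ lies in a fixed compact subset of $(0,\infty)$. Passing to subsequences, we may assume that it converges. Apply Lemmas~\ref{lem:g} and~\ref{lem:conn} to $s$-element subsets of $X$ and $Y$, with $Z=V\setminus(X\cup Y\cup\{x,y\})$. With probability $1-o(n^{-2})$, there are at least
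\[
s-\big((\log2)^2+o(1)\big)/\rho>s-(1-3\eta)d
\]
vertex-disjoint $2$-paths from $X$ to $Y$ through $Z$. By \eqref{eq:cover}, one of them leads from $A$ to $B$ and avoids $Q$, a contradiction.

\emph{Case 2: $\rho M>K$.} Fix $m$, $A$, and $B$. Take $A_0\subseteq A$ and $B_0\subseteq B$ of sizes $\min(m,\lceil1/p\rceil)$ and $\min(|B|,\lceil1/p\rceil)$. Let $N$ count the alternatives outside $A_0\cup B_0\cup\{x,y\}$ that lie on a $2$-path from $A_0$ to $B_0$. It is a sum of independent indicators, and
\[
\E N\ge\frac n{16}\min(pm,1)\min(pM,1).
\]
We check that $\E N\ge24m\log(eM/m)$.
\begin{itemize}
\item If $M\le1/p$, then $\E N/m\ge\rho M/16$, while $eM/m\le2eM/d\le12\rho M$. This suffices for large $K$.
\item If $m\le1/p<M$, then $\E N/m\ge d/16=\omega(\log n)$.
\item If $m>1/p$, then $\E N/m\ge n/(16m)\ge24\log(en/m)$, because $m/n<10^{-4}$.
\end{itemize}
An obstruction requires $N\le|Q|<m$, which has probability at most $e^{-\E N/8}\le(eM/m)^{-3m}$. Summing over $(A,B)$ and $m$ gives at most $\sum_{m\ge d/2}e^{-m}=o(n^{-2})$.
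\end{proof}

\subsection{$5$-Kings}

\begin{proof}[Proof of Theorem~\ref{thm:kings}(a) for $k=5$]
Write $p=c(\log n)/n$ with $c>1/2$, and choose $\eta$ and $\sigma$ with $1/2<\sigma<(1-2\eta)c$. Call an alternative \emph{weak} if it dominates at most two members of $H^+$. By \eqref{eq:tail}, each alternative is weak with probability at most $n^{-(1-2\eta)c+o(1)}$. Fix an integer $K>1/(\sigma-1/2)$.

\begin{claim}
The following hold whp.
\begin{itemize}
\item[(i)] Every $h\in H^+$ strongly reaches every in-half of every alternative, and the mirror image holds.
\item[(ii)] For $1\le t\le2n$, at most $tn^{-\sigma}$ weak alternatives have $\mu^+\le t$.
\item[(iii)] Every alternative of outdegree at most $2\sqrt n$ dominates fewer than $K$ weak alternatives.
\item[(iv)] Every alternative of indegree at most $2\sqrt n$ has more than $2K$ dominators in $H^-$.
\end{itemize}
\end{claim}

\begin{proof}[Proof of Claim]
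For (i), expose $h$ and an alternative $v$, and let $t=\indeg(v)\ge d/2$. By Lemma~\ref{lem:exp} with $Z=D(h)\setminus\{v\}$, some in-half of $v$ fails with probability at most $2^te^{-\eta dt/160}=e^{-\Omega(\log^2n)}$.

For (ii), Lemma~\ref{lem:deg} and Markov's inequality show that the count exceeds $tn^{-\sigma}/2$ with probability $n^{-\Omega(1)}$. Take a union bound over the powers of two $t\le4n$.

For (iii), expose the alternative $v$ in question. A weak member of $D(v)$ dominates at most two members of $H^+\setminus(D(v)\cup\{v\})$. These events are independent, and each has probability at most $n^{-\sigma}$. So $K$ of them occur with probability at most $(2n^{1/2-\sigma})^K=o(1/n)$.

For (iv), by (G1) we only need to consider the $O(\sqrt n)$ alternatives with $\mu^-\le3\sqrt n$. Each fails with probability at most $n^{-\sigma}$ by \eqref{eq:tail}.
\end{proof}

Consider an obstruction. By (i) and $(*)$, no edge of $T^\circ$ leads from $A$ to $H^+$. Hence every member of $A_1$ is weak. These members all have $\mu^+\le2\outdeg(a)$, so (ii) gives
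\begin{equation}\label{eq:large}
\outdeg(a)\ge mn^\sigma/4.
\end{equation}
There is no path of length at most two from $A'$ to $B$ in $T^\circ$. In particular, these sets are disjoint. The mirror images of (i) and $(*)$ show that $B$ avoids $H^-$, so $y$ has at most $m$ dominators in $H^-$. If $|B|\le\sqrt n$, then $M\le2\sqrt n$. In that case (iii) gives $m<2|A_1|<2K$, contradicting (iv). Thus $|B|>\sqrt n$.

We exclude this remaining possibility by a union bound. Fix $m,x,y,a$, and expose $a$ and $y$. There are $n^{O(m)}$ choices for $B$ and for $Q$, viewed as a set of ordered pairs, and these choices determine $A'$. By \eqref{eq:large}, we can fix $A_0\subseteq A'$ and $B_0\subseteq B$ of sizes $m\lfloor\sqrt n\rfloor$ and $\lfloor\sqrt n\rfloor$. Both sizes are at most $4n^{3/2-\sigma}=o(1/p)$. At least $n/2$ alternatives lie outside $A_0\cup B_0\cup\{a,x,y\}$ and are not incident to $Q$. Each independently lies on a $2$-path from $A_0$ to $B_0$ with probability at least $p^2|A_0||B_0|/4$. The probability that none does is $e^{-\Omega(m\log^2n)}$. Finally, $\sum_{m\ge1}n^{O(m)}e^{-\Omega(m\log^2n)}=o(1)$.
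\end{proof}

\subsection{$6$-Kings and Beyond}

Here $d$ may grow arbitrarily slowly, so we cannot afford a factor $n$ in a union bound. We use \eqref{eq:sum} instead.

\begin{lemma}\label{lem:six}
If $d\to\infty$, then whp the following holds for all $u,v\in V$. Let $X$ be an out-half of $u$ and $Y$ an in-half of $v$. Suppose that $X$, $Y$, and $\{u,v\}$ are pairwise disjoint and $|X|\le\min(|Y|,\eps n)$. Then at least $20|X|$ members of $N^+[X]$ strongly reach $Y$.
\end{lemma}

\begin{proof}
Fix an order on $V$. Let $C(X)$ consist of the first $20|X|$ members of $H^+\cap N^+[X]$, or of all of them if there are fewer.

Expose $u$ and let $t=\outdeg(u)$. By Lemma~\ref{lem:exp} with $Z=H^+\setminus\{u\}$, the probability that some out-half $X$ of size at most $\eps n$ has $|C(X)|<20|X|$ is at most $2^te^{-\eta dt/160}\le e^{-\mu^+(u)}$. By \eqref{eq:sum}, the sum over $u$ is $o(1)$.

It remains to show that all members of $C(X)$ strongly reach $Y$. Expose $u$ and $v$, and now let $t=\max(\outdeg(u),\indeg(v))$. There are at most $4^t$ admissible pairs $(X,Y)$, and each has $|Y|\ge t/2$. Fix one and expose the members of $X$, which determines $C(X)$. Fix one of the at most $20t$ alternatives $h\in C(X)\setminus Y$ and expose it. The set $Z=D(h)\setminus(X\cup\{u,v\})$ has size at least $\eta n/2$, and no edge between $Y$ and $Z\setminus Y$ has been revealed. By Lemma~\ref{lem:exp}, the failure probability for $(u,v)$ is at most
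\[
4^t\cdot20t\cdot e^{-\eta dt/160}\le e^{-3t}\le e^{-\mu^+(u)}e^{-\mu^-(v)}.
\]
By \eqref{eq:sum}, the sum over $(u,v)$ is $o(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kings}(a) for $k=6$]
Assume the conclusion of Lemma~\ref{lem:six} and its mirror image. In an obstruction, $T^\circ$ has no path of length at most three from $A'$ to $B$. The sets $A'$, $B$, and $\{a,y\}$ are pairwise disjoint, and $m/5\le\min(|A'|,|B|)<\eps n$ by (G2).

Suppose that $|A'|\le|B|$. Then at least $4m>|Q|+2$ members of $N^+[A']$ strongly reach $B$. Choose such an $h$ that is neither $x$, nor $y$, nor the head of an edge in $Q$. In $T^\circ$, the set $A'$ reaches $h$ in at most one step, and by $(*)$, $h$ reaches $B$ in at most two. This is a contradiction. If $|B|<|A'|$, the mirror image of this argument applies.
\end{proof}

\section{Results for the Banks Set}\label{sec:banks}

Let $P(x,y)$ be the number of paths of length at most two from $x$ to $y$. These paths are edge-disjoint, so Lemma~\ref{lem:cut} gives $\mov_{\uc}(x,T)=\min_{y\ne x}P(x,y)$ for $x\in\uc(T)$. In the uniform model, whp this is $n/4+O(\sqrt{n\log n})$ for all $x$, while all degrees are $n/2+O(\sqrt{n\log n})$. Thus \eqref{eq:formula} does not extend to $k=2$. We show that the same path count also governs the Banks set.

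\begin{theorem}\label{thm:banks}
Let $p\in(0,1/2]$ be a constant.
\begin{itemize}
\item[\textup{(a)}] If $p>1-1/\sqrt2$ and $T$ is $p$-random, then whp every $x$ satisfies
\[
\mov_{\ba}(x,T)=\mov_{\uc}(x,T)=\min_{y\ne x}P(x,y).
\]
\item[\textup{(b)}] If $p<1-1/\sqrt2$, there is a $p$-random tournament in which whp all but $o(n)$ alternatives $x$ have $\mov_{\ba}(x,T)\le n^{1-\Omega(1)}$ and $\mov_{\uc}(x,T)=\Omega(n)$.
\end{itemize}
\end{theorem}

In particular, although the MoV for the Banks set is NP-hard to compute, an $O(n^3)$-time count gives all of its values in almost every tournament.

Part (b) is proved in Appendix~\ref{app}. For (a), we need a transitive set with top element $x$ and no common dominator, after any small set of reversals. We first find such sets with a failure probability low enough for a union bound over all reversal sets. The constant arises because $\log n/\log\frac1{1-p}$ alternatives roughly suffice to eliminate all common dominators, while transitive sets of size nearly $2\log_2n$ are available.

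In this section, let $\eps=p^4/10$ and $L=\lceil\log^2n\rceil$, and fix $q$ with $1-p<q<1/\sqrt2$. Call a pair $(U,W)$ of disjoint sets with $|W|\ge\eps n$ \emph{balanced} if
\begin{itemize}
\item[(B1)] every $u\in U$ is dominated by at least $\eps n$ members of $W$, and
\item[(B2)] for all $L$-element sets $X\subseteq U$ and $Y\subseteq W$, at most $qL^2$ edges lead from $X$ to $Y$.
\end{itemize}
A \emph{witness} for $(U,W)$ is a transitive subset of $W$ with no common dominator in $U$.

We use two known inequalities.

\begin{lemma}[\citealp{MS65}]\label{lem:ms}
If a graph has independence number $\alpha$ and nonnegative vertex weights $z_\sigma$, then $(\sum_\sigma z_\sigma)^2\le\alpha\sum_{\sigma\simeq\tau}z_\sigma z_\tau$. The last sum is over ordered pairs of equal or adjacent vertices.
\end{lemma}

\begin{lemma}[\citealp{MR06}]\label{lem:mr}
Let $f\ge0$ be a function of finitely many independent variables, and let $f_i$ be its infimum over the $i$th variable. Suppose that always $f-f_i\le1$ and $\sum_i(f-f_i)\le bf$, where $b\ge1$. Then $\Pr[f\le\E f-s]\le\exp\big(-s^2/(2b\,\E f+2s/3)\big)$ for $s>0$. In particular, $\Pr[f=0]\le e^{-\E f/(3b)}$.
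\end{lemma}

\begin{lemma}\label{lem:witness}
There is a constant $\theta>0$ with the following property. In any $p$-random tournament, a fixed pair $(U,W)$ is balanced but has no witness with probability at most $\exp(-n^{1+\theta/2})$.
\end{lemma}

\begin{proof}
Condition on the edges between $U$ and $W$, and assume that the pair is balanced. Let
\[
t=\Big\lceil\frac{\log n}{\log(1/q)}\Big\rceil,\qquad r=\big\lceil\sqrt{\log n}\,\big\rceil,\qquad \kappa=t+r,\qquad \Lambda=20t/\eps.
\]
As $q<1/\sqrt2$, we have $2^{t/2}\le n^{1-\theta}$ for some constant $\theta>0$. We construct a distribution $\pi$ on sequences $(v_1,\dots,v_\kappa)$ of distinct members of $W$. It depends only on $W$ and the probabilities $p_{uv}$, and not on the actual edges.

\emph{Step 1: The distribution.} We use a weighted form of the halving argument for transitive subtournaments \citep{EM64}; see also \citet{CR17}. Fix $W_0\subseteq W$ with $|W_0|\ge|W|/2$. Given $v_1,\dots,v_i$, define
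\[
w_i(v)=\prod_{j\le i}p_{v_jv}\quad(v\in W_0),\qquad Z_i=\sum_{v\in W_0}w_i(v).
\]
Alternatives that were already chosen have weight $0$. For $i\le t$ we maintain
\[
Z_i\ge(1/2-1/t)^i|W_0|\ge\eps n2^{-i}/20.
\]
Since $w_i(v)\le2^{-i/2}$, this implies $w_i(v)/Z_i=O(n^{-\theta})$. If $v_{i+1}$ is drawn with probability proportional to $w_i$, then $p_{uv}+p_{vu}=1$ gives
\[
\E\Big[\frac{Z_{i+1}}{Z_i}\Big]=\frac1{Z_i^2}\sum_{u\ne v}w_i(u)w_i(v)p_{uv}=\frac12-\frac{\sum_vw_i(v)^2}{2Z_i^2}=\frac12-O(n^{-\theta}).
\]
The ratio is at most $1$, so it is at least $1/2-1/t$ with probability at least $1/t$. We draw $v_{i+1}$ conditional on this event, which maintains the bound on $Z_i$. For $i\le t$ we obtain
\begin{equation}\label{eq:step}
\Pr[v_i=v\mid W_0,v_1,\dots,v_{i-1}]\le\frac\Lambda n\prod_{j<i}2p_{v_jv}.
\end{equation}

Next we randomize $W_0$. For any probability distribution $\xi$ on $W$, the set $W_0=\{v:\xi(v)\le2/|W|\}$ has size at least $|W|/2$, and it guarantees $\xi(\{v_1,\dots,v_t\})\le2t/|W|$. By the minimax theorem, some distribution of $W_0$ therefore satisfies $\Pr[v\in\{v_1,\dots,v_t\}]\le2t/|W|$ for every $v\in W$. We use this distribution.

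Finally, we draw $v_{t+1},\dots,v_\kappa$ one at a time, uniformly from the unused members of $W$. In each of these steps, every alternative has conditional probability at most $\Lambda/n$. This defines $\pi$, and
\begin{equation}\label{eq:marginal}
\Pr[v_i=v]\le\Lambda/n\qquad\text{for all }i\le\kappa\text{ and }v\in W.
\end{equation}

\emph{Step 2: Common dominators.} Call a sequence \emph{good} if its members have no common dominator in $U$. We show that the good sequences have $\pi$-measure at least $1/2$.

Call $u\in U$ \emph{exceptional} at step $i\le t$ if, given $W_0,v_1,\dots,v_{i-1}$, it dominates $v_i$ with probability greater than $q$. By \eqref{eq:step}, the conditional distribution of $v_i$ gives each alternative probability at most $\Lambda n^{-\theta}\le1/L$. It is thus a mixture of uniform distributions on $L$-element sets. By (B2), fewer than $L$ alternatives are exceptional at each step.

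The probability that a given $u$ is never exceptional and dominates all of $v_1,\dots,v_t$ is at most $q^t\le1/n$. Hence the expected number of common dominators of $v_1,\dots,v_t$ in $U$ is at most $tL+1$. By (B1), each of the last $r$ steps eliminates any given one of them with probability at least $\eps/2$. The expected number that remain is at most $(tL+1)(1-\eps/2)^r=o(1)$, as required.

\emph{Step 3: A second moment.} We now consider the random edges inside $W$. Call $\sigma=(v_1,\dots,v_\kappa)$ \emph{realized} if $v_i$ dominates $v_j$ for all $i<j$. A realized good sequence is a witness. For good $\sigma$, let
\[
z_\sigma=\frac{\pi(\sigma)\,\mathbf 1[\sigma\text{ is realized}]}{\Pr[\sigma\text{ is realized}]}.
\]
Then $\E\sum_\sigma z_\sigma\ge1/2$. Write $\sigma\simeq\tau$ if the two sequences share at least two alternatives, and let $\Gamma=\sum_{\sigma\simeq\tau}z_\sigma z_\tau$. If the shared alternatives occur in different orders in $\sigma$ and $\tau$, then $z_\sigma z_\tau=0$. If they occur in the same order $u_1,\dots,u_j$, then
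\[
\E[z_\sigma z_\tau]=\frac{\pi(\sigma)\pi(\tau)}{\prod_{a<b}p_{u_au_b}}.
\]

Fix $\sigma$ and $j\ge2$. There are at most $\kappa^{2j}$ choices for the subsequence $u_1,\dots,u_j$ of $\sigma$ and its positions $i_1<\dots<i_j$ in $\tau$. Fix one, and let $j_0$ be the number of positions that are at most $t$. We bound the $\pi$-probability that $\tau$ has these entries, one entry at a time.
\begin{itemize}
\item For $b=1$, the probability is at most $\Lambda/n$ by \eqref{eq:marginal}.
\item For $2\le b\le j_0$, there are $i_b-b\le t-j_0$ earlier entries other than $u_1,\dots,u_{b-1}$. Each contributes a factor of at most $\sqrt2$ to \eqref{eq:step}. The conditional probability is thus at most $\frac\Lambda n\,2^{\,b-1+(t-j_0)/2}\prod_{a<b}p_{u_au_b}$.
\item For each of the at most $r$ remaining indices $b$, it is at most $\frac\Lambda n\le\frac\Lambda n\,p^{-j}\prod_{a<b}p_{u_au_b}$.
\end{itemize}
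The exponents of $2$ add up to $\max(j_0-1,0)\,t/2\le(j-1)t/2$. Since $\kappa^2\Lambda p^{-r}=n^{o(1)}$, we conclude that
\[
\E\Gamma\le\sum_{j\ge2}\Big(\frac{\kappa^2\Lambda p^{-r}}n\Big)^j n^{(1-\theta)(j-1)}=n^{-1-\theta+o(1)}.
\]

\emph{Step 4: Amplification.} Following an idea of \citet{Bollobas88}, let $\alpha$ be the largest number of realized good sequences that pairwise share at most one alternative. By Lemma~\ref{lem:ms} and the Cauchy--Schwarz inequality,
\[
\frac12\le\E\sum_\sigma z_\sigma\le\E\sqrt{\alpha\Gamma}\le\sqrt{\E\alpha\cdot\E\Gamma}.
\]
So $\E\alpha\ge n^{1+\theta-o(1)}$. Reversing one edge lowers $\alpha$ by at most one. It can do so only if the edge lies inside a member of a fixed optimal family, and there are at most $\kappa^2\alpha$ such edges. Lemma~\ref{lem:mr} gives $\Pr[\alpha=0]\le e^{-\E\alpha/(3\kappa^2)}\le\exp(-n^{1+\theta/2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:banks}(a)]
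Put $K=4/\eps$. The following three properties hold whp.
\begin{itemize}
\item[(i)] Given at most four alternatives and a prescribed edge direction for each, at least $5\eps n$ other alternatives are joined to them in the prescribed way.
\item[(ii)] For all disjoint $L$-element sets $X,Y$, at most $qL^2-KL$ edges lead from $X$ to $Y$.
\item[(iii)] For every $R$ with $|R|\le n$, every balanced pair in $T^R$ has a witness in $T^R$.
\end{itemize}
Property (i) follows from the Chernoff bound, as $5\eps=p^4/2$. Property (ii) fails with probability at most $n^{2L}e^{-\Omega(L^2)}$. For (iii), view $R$ as a fixed set of unordered pairs. Then $T^R$ is again $p$-random, and we apply Lemma~\ref{lem:witness} to each of the $e^{O(n\log n)}$ triples $(R,U,W)$.

Assume (i)--(iii). By (i), all alternatives lie in $\uc(T)$. Fix $x$ and an edge set $R$ with $|R|<\min_{y\ne x}P(x,y)$. Since $\ba\subseteq\uc$, it suffices to prove $x\in\ba(T^R)$. We define a set $C$ containing $x$ and a set $W$. In both cases below, $U$ denotes the set of common dominators of $C$ in $T^R$.

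\emph{Case 1: For every $y\ne x$, at least $2\eps n$ of the paths counted by $P(x,y)$ avoid $R$.} Let $C=\{x\}$. Let $W$ consist of the alternatives that $x$ dominates in $T^R$ and that are incident to at most $K$ edges of $R$. The latter condition excludes at most $2n/K=\eps n/2$ alternatives. So $|W|\ge\eps n$, and (B1) holds in $T^R$.

\emph{Case 2: For some $y$, fewer than $2\eps n$ of these paths avoid $R$.} The paths are edge-disjoint, and there are more than $|R|$ of them. Hence fewer than $2\eps n$ edges of $R$ lie outside these paths, and at least one path avoids $R$. Let $a$ be the successor of $x$ on such a path, where possibly $a=y$. Let $C=\{x,a\}$. Then $x$ dominates $a$ in $T^R$, and $x,y,a\notin U$.

Let $W$ consist of the members of $D(x)\cap D(y)\cap D(a)$, taken in $T$, that are incident to no edge of $R$. The paths counted by $P(x,y)$ do not meet this intersection, so at most $4\eps n$ of its members are excluded. By (i), $|W|\ge\eps n$, and (B1) holds in $T^R$.

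In both cases, each member of $W$ is incident to at most $K$ edges of $R$, so (ii) implies (B2) in $T^R$. Also, every member of $C$ dominates all of $W$ in $T^R$, so $U$ and $W$ are disjoint. By (iii), there is a witness $C'\subseteq W$. In $T^R$, the set $C\cup C'$ is transitive, has top element $x$, and has no common dominator. Therefore $x\in\ba(T^R)$.
\end{proof}

\section{Discussion}

The degree formula for the MoV holds for all $k\ge3$, and it tolerates comparisons that are almost deterministic. For the top cycle, it holds under the same condition that guarantees that every alternative wins. The Banks set is more sensitive: its MoV agrees with that of the uncovered set in all $p$-random tournaments only if $p$ is at least about $0.293$.

We have not determined what happens at the thresholds themselves, that is, for $p=(1+o(1))p_k$ and for $p=1-1/\sqrt2$. Moreover, our thresholds concern the least favorable edge probabilities, and a particular model such as Condorcet noise may need less randomness. Models based on voter rankings, in which the edges are dependent, also remain open.

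\appendix

\section{Examples Showing That the Thresholds Are Tight}\label{app}

All examples are \emph{layered}. The alternatives are split into sets $V_1,V_2,V_3$. Edges within a layer are oriented by fair coins. For $i<j$, a member of $V_j$ dominates a member of $V_i$ with probability $p$.

\subsection{Proof of Theorem~\ref{thm:kings}(b)}

Let $F(x)$ be the right-hand side of \eqref{eq:formula}. For $k\le5$, it suffices to treat $p=(1-\delta)p_k$ and to find $x,y$ with $\mincut_k(x,y)<F(x)$. Indeed, \eqref{eq:formula} then fails by Lemma~\ref{lem:cut} if $x$ is a $k$-king, and otherwise because the MoV is negative.

In the three examples for $k\le5$, the sizes of $V_1$ and $V_3$ are at least $n^{\Omega(1)}$, at least $d/\log n$, and at most $2\sqrt n$. By the Chernoff bound, whp every member of $V_3$ has outdegree $(\frac12+o(1))|V_3|+d$, and every alternative has indegree at least $(\frac12-o(1))|V_1|+d$. In particular, if $|V_1|=2|V_3|$, then $F(x)=\outdeg(x)$ for all $x\in V_3$.

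\paragraph{The case $k=3$.}
Let $p=c\sqrt{(\log n)/n}$ with $c<1$, and let $|V_3|=\lfloor\sqrt n\rfloor$ and $|V_1|=2|V_3|$. Let $X$ be the set of members of $V_3$ dominated by all of $V_1$, and $Y$ the set of members of $V_1$ dominating all of $V_3$. Both sizes are binomial, and $p\sqrt n=o(\log n)$, so whp both are $n^{1/2-o(1)}$. Condition on the edges between $V_1$ and $V_3$.

Let $N$ count the pairs $(a,y)\in X\times Y$ with no $2$-path from $a$ to $y$ through $V_2$. Each pair is counted with probability $\beta=(1-p^2)^{|V_2|}=n^{-c^2+o(1)}$, so $\E N\to\infty$. Disjoint pairs are counted independently. Two pairs sharing one alternative are both counted with probability $(1-2p^2+p^3)^{|V_2|}=(1+o(1))\beta^2$. By Chebyshev's inequality, whp such a pair $(a,y)$ exists.

By the choice of $X$ and $Y$, there is no path of length at most two from $a$ to $y$ at all. Whp every member of $V_3$ has a dominator in $V_3$; let $x$ be one for $a$. Deleting all edges out of $x$ except $(x,a)$ shows that $\mincut_3(x,y)<\outdeg(x)=F(x)$.

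Note that $a\notin\uc(T)$. Together with the count of $2$-paths in Section~\ref{sec:3}, this shows that $p_3$ is also the sharp threshold for $\uc(T)=V$.

\paragraph{The case $k=4$.}
Let $p=cn^{-2/3}$ with $c^3<(\log2)^2$. Let $\rho=np^2$, $s=\lceil(2\log2)/\rho\rceil$, and $|V_1|=|V_3|=2s$. Fix $x\in V_3$ and $y\in V_1$. Whp $F(x)=s+d+o(s)$, and the sets $X=D(x)\cap V_3$ and $Y=\Db(y)\cap V_1$ have size $s+o(s)$. Condition on the edges within $V_1$ and $V_3$.

Discard $o(s)$ alternatives to give $X$ and $Y$ equal size, and apply Lemmas~\ref{lem:g} and~\ref{lem:conn} with $Z=V_2$. By K\H{o}nig's theorem, whp the connector graph has a vertex cover of size $s-(\log2)^2/\rho+o(s)$. All relevant edges are marked in this example. So the expected number of $2$-paths between the two sets through non-connectors in $V_2$ is $O(ns^3p^3)=O(1)$. Add their endpoints and the discarded alternatives to the cover. Whp we obtain a set $C\subseteq X\cup Y$ of size $s-(\log2)^2/\rho+o(s)$ that meets every $2$-path from $X$ to $Y$ through $V_2$.

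Delete the following edges:
\begin{itemize}
\item the $|C|$ edges from $x$ to $C\cap X$ and from $C\cap Y$ to $y$;
\item the edges from $x$ to $V_2$ and from $V_2$ to $y$, of which there are $2d+o(s)$ whp;
\item the edges from $V_3$ to $V_1$, of which there are $O(1)$ in expectation.
\end{itemize}
A remaining path from $x$ to $y$ starts with an edge into $X\setminus C$, ends with an edge out of $Y\setminus C$, and has at least three edges in between. Since $d=(c^3+o(1))/\rho$, whp
\[
\mincut_4(x,y)\le s+2d-(\log2)^2/\rho+o(s)<F(x).
\]

\paragraph{The case $k=5$.}
Let $p=c(\log n)/n$ and $c<\sigma<1/2$. Let $|V_3|=\lceil n^\sigma\rceil$ and $|V_1|=2|V_3|$. The expected number of edges from $V_3$ to $V_1$, plus that of $2$-paths from $V_3$ to $V_1$ through $V_2$, is $O(n^{2\sigma}(p+np^2))=o(1)$. So whp every path from $V_3$ to $V_1$ has length at least three.

Fix $x\in V_3$ and $y\in V_1$. Let $A$ be the set of members of $D(x)\cap V_3$ that dominate nothing outside $V_3$. Its size is binomial with mean $n^{\sigma-c+o(1)}$. Thus whp $|A|>2d$, while $y$ has at most $2d$ dominators outside $V_1$. Delete the edges from these dominators to $y$, and the edges from $x$ to $D(x)\setminus A$. A remaining path from $x$ to $y$ is still in $V_3$ after two steps, and its last edge starts in $V_1$. Its length is therefore at least six. Hence $\mincut_5(x,y)\le\outdeg(x)-|A|+2d<F(x)$.

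\paragraph{The case $k\ge6$.}
Here we use the same event as \citet{SS20}. Let $V_1=\emptyset$ and $V_3=\{x\}$. If $p=O(1/n)$, then $\outdeg(x)=0$ with probability $(1-p)^{n-1}=\Omega(1)$. In that event $F(x)=0$, while the MoV of $x$ is negative. \qed

\subsection{Proof of Theorem~\ref{thm:banks}(b)}

Let $\beta=2\log_2\frac1{1-p}$, so that $\beta<1$. Take $|V_1|=\lceil n^\beta\log^3n\rceil$ and $V_3=\emptyset$, and put $\kappa=\lceil2\log_2n\rceil+2$. The expected number of transitive $\kappa$-element subsets of $V_2$ is at most $n^\kappa2^{-\binom\kappa2}=o(1)$. A fixed subset of $V_2$ of size at most $\kappa$ has no common dominator in $V_1$ with probability at most
\[
\exp\big(-|V_1|(1-p)^\kappa\big)=e^{-\Omega(\log^3n)},
\]
and there are $e^{O(\log^2n)}$ such subsets. So whp every transitive subset of $V_2$ has a common dominator in $V_1$.

For $x\in V_2$, reverse all edges from $x$ to $V_1$. Every transitive set with top element $x$ now lies in $V_2$ and still has a common dominator. Hence $\mov_{\ba}(x,T)\le|V_1|=n^{\beta+o(1)}$. On the other hand, by the Chernoff bound, whp $P(x,y)\ge p^2n/2$ for all $x\ne y$, so $\mov_{\uc}(x,T)\ge p^2n/2$. \qed

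\end{document}
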